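\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LM}{\overline{\mathrm{LM}}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}

\title[Losev--Manin spaces and Murphy's law]{Losev--Manin spaces and Murphy's law for moduli of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

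\begin{abstract}
The Losev--Manin spaces are smooth, they have forgetful morphisms, and they are determined by subconfigurations of bounded size. We consider all toric compactifications of the moduli of points in an algebraic torus with the last two properties, and we prove a dichotomy: either they are finite quotients of products of Losev--Manin spaces, or every toric singularity occurs on them. In the second case no resolutions of singularities, toric or not, retain these two properties. This applies to the Chow quotients of powers of a toric variety whose polytope is not a parallelotope. It also shows that the moduli spaces of points in $\PP^2$ have no smooth projective models with these properties, in contrast with $\Mbar_{0,n}$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\Mbar_{0,n}$ of stable pointed rational curves is smooth, and its forgetful morphisms embed it in a product of copies of $\Mbar_{0,4}$ \cite[Theorem~9.18]{HKT09}. Its toric counterpart, the Losev--Manin space $\LM_{m+2}$ \cite{LM00}, is a smooth compactification of $(\C^*)^m/\C^*$ which embeds in a product of copies of $\LM_4\cong\PP^1$. In both cases one finite piece of data produces a smooth space for every number of points.

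Several generalizations to higher dimension have been proposed. For points in $\PP^2$ there are the compactifications of Gerritzen--Piwek and of Kapranov \cite{Kap93}. Up to normalization they agree, and they are determined by subconfigurations of five points \cite[Theorem~1.1]{ST22}. For points in a projective toric variety $X_P$ with dense torus $H$, Di Rocco and Schaffler \cite{DRS22} studied the normalization $X_{\cQ(P,m)}$ of the Chow quotient $X_P^m/\!/H$ together with a family $X_{\mathcal R(P,m)}\to X_{\cQ(P,m)}$. They found examples in which the base is singular, and in which the family differs from the next moduli space.

One may hope that a better choice of compactification removes the singularities. We show that no choice which is uniform in the number of points does. We work over $\C$.

\subsection{Compactifications of interest}

Let $N$ be a lattice of rank $d\geq1$ with dual $M$, and let $H=N\otimes\C^*$. The torus $H^m/H$ parametrizes $m$ points of $H$ up to translation. Each injection $\iota\colon\{1,\dots,k\}\to\{1,\dots,m\}$ gives a \emph{forgetful map} $p_\iota\colon H^m/H\to H^k/H$. Permutations are included.

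\begin{definition}
A \emph{tower} is a sequence $(X_m)_{m\geq2}$ of complete normal toric varieties with dense tori $H^m/H$, such that all forgetful maps extend to morphisms. The fan of $X_m$ is denoted by $\cF_m$. The tower is \emph{finitely determined} if there is an integer $k$ such that
\begin{equation}\label{eq:finite}
(p_\iota)_\iota\colon X_m\longrightarrow\prod_\iota X_k
\end{equation}
is finite for all $m\geq k$. We use the same term for any sequence of varieties with forgetful morphisms.

The tower is \emph{of Losev--Manin type} if there is a basis $x^1,\dots,x^d$ of $M_\Q$ such that each $\cF_m$ is the fan cut out in $N_\R^m/N_\R$ by the hyperplanes $x^i(v_a)=x^i(v_b)$.
\end{definition}

In a tower of Losev--Manin type, $X_m$ is the quotient of $(\LM_{m+2})^d$ by a finite subgroup of its torus. It is $\Q$-factorial and has $d(2^m-2)$ boundary divisors.

\subsection{Relation with other universality theorems}

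Mn\"ev's theorem \cite{Mne88} leads to arbitrary singularities on many moduli spaces, which Vakil calls Murphy's law \cite{Vak06}. For the boundary of Kapranov's spaces see \cite{Laf03,KT06}. The closest predecessor of our work is the universality theorem of Brandt--Jones--Lee--Ranganathan \cite{BJLR}, who adapt von Staudt's constructions to encode arbitrary linear programs in arrangements of tropical lines. That result concerns the tower $X_{\cQ(\Delta_2,m)}$, and the case $P=\Delta_2$ of Corollary~\ref{cor:chow} below should be seen as a lattice version of it. Corrigan--Nabijou--Simms \cite{CNS24} realized all toric singularities on spaces of logarithmic maps to Artin fans. Other toric configuration spaces, including smooth ones, were constructed by Nabijou \cite{Nab23}.

The idea of encoding equations by incidences comes from these universality theorems. Each of them treats a given moduli problem. Here the compactification is arbitrary, so the incidences available to us are not known in advance, and we must keep all the unwanted ones from interfering.

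\subsection{Main results}

For a cone $\sigma$, let $U_\sigma$ be the corresponding affine toric variety.

\begin{theorem}\label{thm:main}
Let $(X_m)$ be a finitely determined tower which is not of Losev--Manin type. Then for every lattice $\Lambda$, every full-dimensional strongly convex rational polyhedral cone $\sigma\subseteq\Lambda_\R$, and all large $m$, the variety $X_m$ has an invariant open subset isomorphic to the product of $U_\sigma$ and a torus.
\end{theorem}

Thus the powers of the Losev--Manin spaces form the only smooth finitely determined towers. The singularities of Theorem~\ref{thm:main} cannot be removed uniformly, even by modifications which are not toric.

\begin{theorem}\label{thm:res}
Let $(X_m)$ be as in Theorem~\ref{thm:main}. Let $Y_m\to X_m$ be birational morphisms from smooth projective varieties, such that the forgetful maps lift to morphisms. Then $(Y_m)$ is not finitely determined.
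\end{theorem}

This settles the corresponding question for the plane, with no assumption on the boundary or on a modular interpretation.

\begin{theorem}\label{thm:plane}
Let $(Y_n)_{n\geq5}$ be smooth projective birational models of the moduli spaces of $n$ points in $\PP^2$ modulo $\mathrm{PGL}_3$, such that all maps permuting or forgetting points are morphisms. Then $(Y_n)$ is not finitely determined.

The same holds for $n\geq d+3$ points in $\PP^d$, $d\geq3$, provided that the cross-ratios extend to morphisms $Y_n\to\PP^1$.
\end{theorem}

Here a cross-ratio is that of four of the points, after projection from the span of $d-1$ others. Finally, we determine when the spaces of \cite{DRS22} behave like those of Losev and Manin.

\begin{corollary}\label{cor:chow}
For a lattice polytope $P$ of dimension $d$, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ is a parallelotope.
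\item[(ii)] $X_{\cQ(P,m)}$ is $\Q$-factorial for all $m$.
\item[(iii)] Some toric singularity occurs on none of the $X_{\cQ(P,m)}$.
\item[(iv)] For all $m$, the family $X_{\mathcal R(P,m)}\to X_{\cQ(P,m)}$ is isomorphic to the forgetful morphism $X_{\cQ(P,m+1)}\to X_{\cQ(P,m)}$.
\end{itemize}
All the $X_{\cQ(P,m)}$ are smooth if and only if $X_P\cong(\PP^1)^d$.
\end{corollary}

In \S\,\ref{sec:rigid} we show that a single wall which is absent from the Losev--Manin fans forces many configurations to be rigid. In \S\,\ref{sec:cones} we assemble rigid configurations into long tubes. The ends of the tubes impose the inequalities of a prescribed cone, and general position keeps the other walls from cutting it. This proves Theorem~\ref{thm:main}. Theorems~\ref{thm:res} and~\ref{thm:plane} are proved in \S\,\ref{sec:res}, and Corollary~\ref{cor:chow} in \S\,\ref{sec:chow}.

\section{Towers and rigid configurations}\label{sec:rigid}

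\subsection{Deformations and walls}

Fix a tower. A \emph{configuration} is a finite family $\mathbf v=(v_a)_{a\in A}$ of points of $N_\R$, with repetitions allowed. Let $\xi(\mathbf v)$ be the smallest cone of $\cF_{|A|}$ containing its class $[\mathbf v]$. By symmetry, the ordering of $A$ plays no role.

\begin{definition}
A configuration $\mathbf w=(w_a)_{a\in A}$ is a \emph{deformation} of $\mathbf v$ if $[\mathbf w]$ lies in the linear span of $\xi(\mathbf v)$. We call $\mathbf v$ \emph{rigid} if $\xi(\mathbf v)$ is a ray. In this case each deformation has the form $w_a=yv_a+c$ with $y\in\R$ and $c\in N_\R$.
\end{definition}

Let $B\subseteq A$. Restriction to $B$ maps $\xi(\mathbf v)$ into a cone, and it maps the relative interior point $[\mathbf v]$ into the face $\xi(\mathbf v|_B)$ of that cone. Hence it maps all of $\xi(\mathbf v)$ into $\xi(\mathbf v|_B)$. In particular, deformations restrict to deformations. Taking $|B|=2$, we see that points which coincide in $\mathbf v$ coincide in each deformation.

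A \emph{wall} is a cone of codimension one in some $\cF_m$. Its primitive \emph{equation} is a linear form $\sum_a\langle u_a,v_a\rangle$, where $u_a\in M$ and $\sum_au_a=0$. A \emph{pattern} of length $s$ is a tuple $(u_1,\dots,u_s)\in M^s$ with sum zero. A linear form \emph{has this pattern} if it equals $\sum_b\langle u_b,v_{a_b}\rangle$ for some indices $a_1,\dots,a_s$. The pattern of a wall is the tuple of nonzero entries of its equation.

\begin{lemma}\label{lem:patterns}
The walls of a finitely determined tower have finitely many patterns.
\end{lemma}

\begin{proof}
Let $W$ be a wall of $\cF_m$, with $m\geq k$ as in \eqref{eq:finite}. Some $p_\iota$ does not contract the invariant curve of $W$. Then the image of $W$ lies in a wall $W'$ of $\cF_k$, and the equation of $W$ is the pullback of the equation of $W'$.
\end{proof}

\subsection{Connected towers}

Identify $N^2/N$ with $N$ by $v_2-v_1$. Choose linearly independent vectors $\rho_1,\dots,\rho_d\in N$ spanning rays of $\cF_2$. By symmetry the $-\rho_i$ also span rays. Let $x^1,\dots,x^d\in M_\Q$ be the dual basis, and write the equation of a wall as
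\[
\ell=\sum_{a,i}c_{ai}\,x^i(v_a),\qquad \sum_ac_{ai}=0\ \text{ for each } i.
\]
The wall is \emph{elementary} if exactly two of the $c_{ai}$ are nonzero, that is, if it lies in a hyperplane $x^i(v_a)=x^i(v_b)$. Form a graph on $\{1,\dots,d\}$ by joining $i$ and $j$ when $x^i$ and $x^j$ occur in the equation of the same wall. We call the tower \emph{connected} if, for some choice of the $\rho_i$, this graph is connected and some wall is not elementary.

\begin{lemma}\label{lem:connected}
Suppose that the tower is not of Losev--Manin type. Then there is a rational subspace $V\subseteq N_\R$ such that the cones of $\cF_m$ contained in $V^m/V$ form a connected tower for the lattice $N\cap V$. Its wall patterns are restrictions of wall patterns of the original tower.
\end{lemma}

\begin{proof}
Suppose that all walls are elementary. Then $\cF_m$ is refined by the arrangement of the hyperplanes $x^i(v_a)=x^i(v_b)$. Since its cones are strongly convex, $\cF_2$ is the fan of orthants. The forgetful maps to $\cF_2$ now show that $\cF_m$ refines this arrangement. So the tower is of Losev--Manin type.

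Hence some wall is not elementary. Let $I$ be the component of the graph containing the coordinates in its equation. Let $V$ and $V'$ be the spans of the $\rho_i$ with $i\in I$ and $i\notin I$ respectively. No wall equation involves coordinates from both $V$ and $V'$. So each maximal cone is a product $\xi\times\xi'$ of cones in $V^m/V$ and $(V')^m/V'$. The faces $\xi\times0$ are the maximal cones of a complete fan in $V^m/V$. Its wall equations are those of $\cF_m$ which involve the coordinates in $I$. The assertions follow.
\end{proof}

\subsection{Existence of rigid configurations}

The next argument reduces rigidity to Cauchy's functional equation.

\begin{proposition}\label{prop:rigid}
In a connected tower, each finite subset $G_0\subseteq N_\Q$ is contained in a rigid configuration of points of $N_\Q$.
\end{proposition}

\begin{proof}
Let $\phi\colon N_\Q\to N_\R$ be a map whose restriction to each finite subset is a deformation of that subset. We first show that $\phi(v)=yv+c$ for some $y\in\R$ and $c\in N_\R$.

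The vectors $\pm\rho_i$ span rays of $\cF_2$, so $\phi(v+t\rho_i)-\phi(v)\in\R\rho_i$ for $t\in\Q$. Therefore $x^i(\phi(v))=F_i(x^i(v))$ for some functions $F_i\colon\Q\to\R$. Let $W$ be a wall which is not elementary, with equation $\ell$ as above. Each rational configuration $\mathbf v$ of distinct points with $[\mathbf v]\in W$ satisfies
\begin{equation}\label{eq:functional}
\sum_{a,i}c_{ai}F_i(x^i(v_a))=0.
\end{equation}
A general configuration in $W$ consists of distinct points, because $W$ is not elementary.

Fix a pair $(a,i)$ with $c_{ai}\neq0$, and two further pairs with nonzero coefficients. Given $t',t''\in\Q$, let $\mathbf v'\in\ker\ell$ have coordinate $t'$ at $(a,i)$ and be supported on $(a,i)$ and the second pair. Define $\mathbf v''$ likewise, using $t''$ and the third pair. Take a general rational point of $W$, multiply it by a large integer, and translate it. This gives $\mathbf v$ with $x^i(v_a)=0$ such that \eqref{eq:functional} applies to $\mathbf v$, $\mathbf v+\mathbf v'$, $\mathbf v+\mathbf v''$ and $\mathbf v+\mathbf v'+\mathbf v''$. The alternating sum of the four equations gives
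\[
F_i(t'+t'')-F_i(t')-F_i(t'')+F_i(0)=0.
\]
So $F_i(t)=y_it+F_i(0)$ for each $i$ occurring in $\ell$. By \eqref{eq:functional}, the form $\sum c_{ai}y_ix^i(v_a)$ vanishes on $W$. It is thus a multiple of $\ell$, and these $y_i$ are equal. A wall whose equation involves two coordinates $x^i,x^j$ is not elementary, so connectedness gives $\phi(v)=yv+c$.

We may assume $|G_0|\geq2$. Exhaust $N_\Q$ by finite sets $G_0\subseteq G_1\subseteq\cdots$, and let $D_j$ be the finite-dimensional space of deformations of $G_j$. The images of $D_l$ in $D_j$ stabilize as $l\to\infty$, and the stable images surject onto one another. So each element of the stable image in $D_0$ extends to a map $\phi$ as above. Hence, for large $l$, every deformation of $G_l$ has the form $v\mapsto yv+c$ on $G_0$.

The class $[G_l]$ has $y=1$, and it is a positive combination of rational generators of the rays of $\xi(G_l)$. One of these generators therefore has $y>0$. After rescaling and translating, it is a rigid configuration containing $G_0$.
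\end{proof}

This already has consequences for towers which are not finitely determined.

\begin{corollary}\label{cor:gap}
Suppose that a tower is not of Losev--Manin type. Then there is $c>0$ such that $X_m$ has at least $\lfloor cm\rfloor!$ boundary divisors for all large $m$. Moreover, some forgetful morphism $X_{m+1}\to X_m$ is not equidimensional.
\end{corollary}

\begin{proof}
Take $V$ as in Lemma~\ref{lem:connected} and $0\neq v\in N\cap V$. Let $\tau$ be a rigid configuration containing $0,v,2v$, and put $j=\lfloor m/|\tau|\rfloor$. Consecutive translates among $\tau,\tau+v,\dots,\tau+(j-1)v$ share two distinct points, so their union is rigid. Repeating points, we obtain a rigid configuration of $m$ points, at least $j$ of them distinct. It has at least $j!$ different relabelings. These span different rays, because a map $w\mapsto yw+c$ with $y>0$ preserving the underlying set is the identity.

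Next choose an integer $l>1$ such that $[0,v,lv]$ lies on no ray of $\cF_3$. A rigid configuration containing $0,v,lv$ gives a divisor of some $X_m$ whose image in $X_3$ has codimension at least two. So $X_m\to X_3$ is not equidimensional.
\end{proof}

\section{Realization of cones}\label{sec:cones}

Throughout this section $\sigma\subseteq\Lambda_\R$ is a nonzero cone as in Theorem~\ref{thm:main}. Its primitive inner facet normals are $f_1,\dots,f_p\in\Lambda^*$, and $x_0$ is a point of its interior. A linear form \emph{cuts} $\sigma$ if it takes both positive and negative values on $\sigma$.

\begin{proposition}\label{prop:cones}
Consider a connected tower, a wall $W$ whose pattern has length $s_0$, and a nonempty finite set $\cU$ of patterns. There is a constant $C$ with the following property. For all $\sigma$ and $x_0$, and all large $m$, there is a linear map $\Phi\colon\Lambda_\R\to N_\R^m/N_\R$ such that:
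\begin{itemize}
\item[(a)] $\Phi^{-1}(N^m/N)=\Lambda$. In particular $\Phi$ is injective.
\item[(b)] The smallest cone of $\cF_m$ containing $\Phi(x_0)$ is contained in $\Phi(\sigma)$.
\item[(c)] Let $\lambda$ be a form with a pattern in $\cU$ of length $s$. If $\lambda\circ\Phi$ cuts $\sigma$, then $\lambda\circ\Phi=\sum_ic_if_i$ for integers $c_i$ with $|c_i|\leq C$, at most $s/s_0$ of which are nonzero.
\end{itemize}
\end{proposition}

We fix some notation for the proof. Let $\epsilon_1,\dots,\epsilon_d$ be a basis of $N$. By Proposition~\ref{prop:rigid} there is a rigid rational configuration $\tau$ containing $0$ and all $\pm\epsilon_i$. The coordinates of its points generate a group $\delta^{-1}\Z$, where $\delta$ is a positive integer. Say that $W\in\cF_r$ has equation $\ell(\mathbf v)=\sum_{a=1}^r\langle u_a,v_a\rangle$ with $u_1\neq0$. Let $\bar s\geq1$ bound the lengths of the patterns in $\cU$. Using any norm on $M_\R$, put
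\[
C=\max_{u'\in\cU}\ \delta\sum_b\|u'_b\|/\|u_1\|.
\]
For $z=(z_1,\dots,z_l)\in N_\R^l$, $y\in\R^l$, $u\in M$ and $v\in N_\R$, we write
\[
z\cdot y=\sum_jy_jz_j\in N_\R,\quad
\langle u,z\rangle=(\langle u,z_j\rangle)_j\in\R^l,\quad
v\otimes y=(y_jv)_j\in N_\R^l.
\]
The standard basis vectors of $\Z^l$ are denoted by $e_j$. A subset of $N^l$ is \emph{connected} if any two of its points are joined within it by steps $\pm\epsilon_i\otimes e_j$.

\subsection{Tubes}

\begin{lemma}\label{lem:tubes}
For each $l$ there is a constant $R$ with the following property. Every nonempty finite connected set $Z\subseteq N^l$ is contained in a finite family $A$ of points of $\delta^{-1}N^l$, all within distance $R$ of $Z$, such that:
\begin{itemize}
\item[(i)] The vectors $\langle u,z-z'\rangle$, for $u\in M$ and $z,z'\in A$, generate $\delta^{-1}\Z^l$.
\item[(ii)] For $y\in\R_{>0}^l$, each deformation of $(z\cdot y)_{z\in A}$ has the form $(z\cdot y'+c)_{z\in A}$ with $y'\in\R^l$ and $c\in N_\R$.
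\end{itemize}
\end{lemma}

\begin{proof}
Let $S\subseteq N^l$ be the box of points whose coordinates in the basis $\epsilon_i\otimes e_j$ lie in $\{0,1,2\}$. A \emph{block} is a family $(b+t\otimes\mu)_{t\in\tau}$ containing at least two distinct points of $S$, where $b\in S$, and $\mu=e_j$ or $\mu=e_j+e_{j'}$ with $j\neq j'$. Let $B$ be the union of all blocks, with repetitions. It contains $S$. Let $A$ be the union of the translates $z+B$ for $z\in Z$. The blocks with $b=0$ and $\mu=e_j$ give (i).

Consider a deformation of $(z\cdot y)_{z\in B}$. Since coinciding points stay together, we may regard it as a function $\phi$ of $z$. Each block is mapped by $z\mapsto z\cdot y$ to a translate of a positive multiple of $\tau$, which is rigid. So on each block
\begin{equation}\label{eq:block}
\phi(b+t\otimes\mu)=\phi(b)+y_{b,\mu}\,t\qquad\text{for some }y_{b,\mu}\in\R.
\end{equation}
In particular $\phi|_S$ is affine in each coordinate separately, so it is given by a multiaffine polynomial. Its derivative in the direction $\epsilon_i\otimes e_j$ takes values in $\R\epsilon_i$.

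Consider the mixed derivative in two different directions $\epsilon_i\otimes e_j$ and $\epsilon_{i'}\otimes e_{j'}$. If $i\neq i'$, it takes values in $\R\epsilon_i\cap\R\epsilon_{i'}=0$. If $i=i'$, it vanishes because, by \eqref{eq:block}, $\phi|_S$ is also affine along the diagonals with direction $\epsilon_i\otimes(e_j+e_{j'})$. Thus $\phi|_S$ is affine. Putting $y'_j=y_{0,e_j}$ and $c=\phi(0)$, we get $\phi(z)=z\cdot y'+c$ on $S$. On each block both sides have the form \eqref{eq:block}, and they agree at two distinct points. So they agree on all of $B$.

The same argument applies to each translate $z+B$. If $z$ and $z'$ differ by one step, then $(z+S)\cap(z'+S)$ affinely spans $N_\R^l$, so the two translates have the same $y'$ and $c$. As $Z$ is connected, (ii) follows.
\end{proof}

\subsection{General position}

\begin{lemma}\label{lem:general}
Let $n>\bar s$, and let $\cD$ be a finite family of vectors in $\Z^n$. There are points $\zeta_{\nu a}\in N_\R^n$, for $\nu\in\cD$ and $1\leq a\leq r$, with
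\begin{equation}\label{eq:ends}
\sum_{a=1}^r\langle u_a,\zeta_{\nu a}\rangle=\nu\qquad(\nu\in\cD),
\end{equation}
and with the following property. Let $u'\in\cU$ have length $s$, and let $\gamma_1,\dots,\gamma_s$ lie in the union of the segments $[0,\zeta_{\nu a}]$. If the vector $\beta=\delta\sum_b\langle u'_b,\gamma_b\rangle$ lies in $\Z^n$, then $\beta=\sum_\nu c_\nu\nu$ for real numbers $c_\nu$ with $|c_\nu|\leq C$, at most $s/s_0$ of which are nonzero.
\end{lemma}

\begin{proof}
Let $E$ be the affine space of solutions $\zeta$ of \eqref{eq:ends}. Write $\zeta^{(j)}\in(N_\R^r)^\cD$ for the collection of $j$-th components of the $\zeta_{\nu a}$. The $n$ vectors $\zeta^{(j)}$ vary independently, each in a translate of $E_0=(\ker\ell)^\cD$.

Fix $u'\in\cU$, a vector $\beta\in\Z^n$, and pairs $(\nu_b,a_b)$ for $1\leq b\leq s$. For $t\in[0,1]^s$ consider the linear form
\[
F_t(\eta)=\delta\sum_bt_b\langle u'_b,\eta_{\nu_ba_b}\rangle
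\qquad\text{on }(N_\R^r)^\cD.
\]
With $\gamma_b=t_b\zeta_{\nu_ba_b}$, the equality $\beta=\delta\sum_b\langle u'_b,\gamma_b\rangle$ says that $F_t(\zeta^{(j)})=\beta_j$ for all $j$. If $F_t|_{E_0}\neq0$, these are $n$ independent conditions on $\zeta$. So the pairs $(t,\zeta)$ which satisfy them and have $F_t|_{E_0}\neq0$ form a semialgebraic set of dimension at most $s+\dim E-n<\dim E$. Its projection to $E$ has measure zero. Choose $\zeta$ outside these countably many projections.

In the situation of the lemma we then have $F_t|_{E_0}=0$. Hence $F_t(\eta)=\sum_\nu c_\nu\ell(\eta_\nu)$ for some real numbers $c_\nu$, and $\beta=\sum_\nu c_\nu\nu$. The form $F_t$ involves at most $s$ of the vectors $\eta_{\nu a}$, and each nonzero $c_\nu$ accounts for $s_0$ of them. Comparing the coefficients of $\eta_{\nu1}$ gives $|c_\nu|\leq C$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:cones}]
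\emph{Step 1: a presentation of the cone.}
Choose a surjection $g\colon\Z^{n'}\to\Lambda^*$ with $g(e_i)=f_i$ for $i\leq p$. Choose $h\in\Lambda^*$, positive on $\sigma\setminus0$, such that
\begin{equation}\label{eq:h}
h\geq|g(e_j)|\ \text{ for all }j,\qquad h\geq C(f_1+\dots+f_p)\qquad\text{on }\sigma.
\end{equation}
Take a basis of the nonzero lattice $g^{-1}(\Z h)$. For each vector $\omega$ of this basis, enlarge $\Z^{n'}$ by $\bar s$ new standard basis vectors $b_{\omega1},\dots,b_{\omega\bar s}$, on which $g$ is zero. We obtain $g\colon\Z^n\to\Lambda^*$ with $n>\bar s$, and \eqref{eq:h} still holds.

Let $\cD$ be the family consisting of the \emph{facet vectors} $e_1,\dots,e_p$ and, for each $\omega$, the $\bar s+1$ \emph{relation vectors}
\[
\omega+b_{\omega1}+\dots+b_{\omega\bar s},\quad b_{\omega1},\ \dots,\ b_{\omega\bar s}.
\]
The relation vectors generate $g^{-1}(\Z h)\subseteq\Z^n$. The new coordinates ensure the following.
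\begin{equation}\label{eq:integral}
\begin{gathered}
\text{If }\textstyle\sum_\nu c_\nu\nu\in\Z^n\text{ and at most $\bar s$ of the real numbers $c_\nu$}\\
\text{are nonzero, then all $c_\nu$ are integers.}
\end{gathered}
\end{equation}
Indeed, one of the $\bar s+1$ coefficients attached to $\omega$ is zero. The first of them plus any other is a coordinate of $\sum c_\nu\nu$, so all of them are integers. The coefficients of the facet vectors are then integers too.

\smallskip
\emph{Step 2: the scales.}
Let $L$ be a large integer. Below, implied constants do not depend on $L$. Define elements of $\Lambda^*$ by
\[
\theta_1=h,\qquad\theta_{j+1}=L\theta_j-g(e_j)\quad(1\leq j\leq n),
\]
and put $\theta=(\theta_1,\dots,\theta_{n+1})$. The $\theta_j$ generate $\Lambda^*$. We have $\theta_j(x_0)=L^{j-1}(h(x_0)+O(1/L))$, which is positive.

The vectors $\kappa_0=e_1$ and $\kappa_j=Le_j-e_{j+1}$, $1\leq j\leq n$, form a basis of $\Z^{n+1}$. For $\beta_0\in\Z$ and $\beta=(\beta_1,\dots,\beta_n)\in\Z^n$,
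\begin{equation}\label{eq:theta}
\mu=\sum_{j=0}^n\beta_j\kappa_j\quad\Longrightarrow\quad\mu\cdot\theta=\beta_0h+g(\beta).
\end{equation}
For a facet vector $\nu=e_i$ put $\tilde\nu=\kappa_i$, so that $\tilde\nu\cdot\theta=f_i$. For a relation vector $\nu$ with $g(\nu)=q_\nu h$, put $\tilde\nu=-q_\nu\kappa_0+\sum_{j\geq1}\nu_j\kappa_j$. By \eqref{eq:theta}, the $\tilde\nu$ of this second kind generate the kernel of $\mu\mapsto\mu\cdot\theta$. In both cases $\tilde\nu=(L\nu,0)+O(1)$.

\smallskip
\emph{Step 3: the configuration.}
Take $\zeta_{\nu a}$ as in Lemma~\ref{lem:general}, and $\mathbf w=(w_1,\dots,w_r)$ with class in the relative interior of $W$. These choices do not depend on $L$. Let $\Gamma\subseteq N_\R^{n+1}$ be the union of the segments from $0$ to the points $(\zeta_{\nu a},w_a)$. There are lattice points $z_{\nu a}\in N^{n+1}$ with
\begin{equation}\label{eq:z}
z_{\nu a}=L(\zeta_{\nu a},w_a)+O(1),\qquad\sum_a\langle u_a,z_{\nu a}\rangle=\tilde\nu.
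\end{equation}
To find them, first round $L(\zeta_{\nu a},w_a)$. The second equality then holds up to a bounded error, which we can correct because $\ell\colon N^r\to\Z$ is surjective.

Join $0$ to each $z_{\nu a}$ by a lattice path at distance $O(1)$ from $L\Gamma$. Let $Z$ be the union of these paths, and let $A$ be given by Lemma~\ref{lem:tubes}. We may repeat points of $A$ freely. So we can assume that the $z_{\nu a}$ carry distinct labels, and that $m=|A|$ is any sufficiently large number. Define
\[
\Phi(x)=\big[(\delta\,z\cdot\theta(x))_{z\in A}\big].
\]
By Lemma~\ref{lem:tubes}(i), $\Phi(x)$ is a lattice point if and only if all $\theta_j(x)$ are integers. This proves (a).

\smallskip
\emph{Step 4: proof of} (b).
By Lemma~\ref{lem:tubes}(ii), each point of the smallest cone containing $\Phi(x_0)$ has the form $[(z\cdot y')_{z\in A}]$. Fix $\nu\in\cD$ and consider the subconfiguration $\mathbf v_\nu=(z_{\nu a}\cdot\theta(x_0))_{a}$. By \eqref{eq:z},
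\[
\frac{\mathbf v_\nu}{L\,\theta_{n+1}(x_0)}\longrightarrow\mathbf w\quad\text{as }L\to\infty,
\qquad\ell(\mathbf v_\nu)=\tilde\nu\cdot\theta(x_0).
\]
Let $L$ be large. If $\nu$ is a relation vector, then $\ell(\mathbf v_\nu)=0$, so $\xi(\mathbf v_\nu)=W$. Restricting to this subconfiguration gives $\tilde\nu\cdot y'=0$. These equations show that $y'=\theta(x)$ for some $x\in\Lambda_\R$.

If $\nu=e_i$ is a facet vector, then $\ell(\mathbf v_\nu)=f_i(x_0)>0$. So $\xi(\mathbf v_\nu)$ is the maximal cone with facet $W$ on which $\ell\geq0$. Hence $f_i(x)=\tilde\nu\cdot y'\geq0$. Thus $x\in\sigma$, which proves (b).

\smallskip
\emph{Step 5: proof of} (c).
Suppose that (c) fails for infinitely many $L$. For each of them there are $u'\in\cU$ and $z_1,\dots,z_s\in A$ such that the offending form is $\mu\cdot\theta$, where
\[
\mu=\delta\sum_b\langle u'_b,z_b\rangle\in\Z^{n+1},\qquad\mu=O(L).
\]
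Write $\mu$ as in \eqref{eq:theta}. Then
\begin{equation}\label{eq:digits}
L\beta_1=\mu_1-\beta_0,\qquad L\beta_j=\mu_j+\beta_{j-1}\quad(2\leq j\leq n).
\end{equation}
Put $|\beta|=\sum_{j\geq1}|\beta_j|$. Since $\beta_0h+g(\beta)$ cuts $\sigma$, \eqref{eq:h} gives $|\beta_0|\leq|\beta|$. Now \eqref{eq:digits} gives $L|\beta|\leq O(L)+2|\beta|$. So $\beta$ and $\beta_0$ are bounded.

Pass to a subsequence along which $u'$, $\beta_0$ and $\beta$ are constant, and each $z_b/L$ converges to a point of $\Gamma$. Let $\gamma_b\in N_\R^n$ consist of the first $n$ components of this limit. Dividing \eqref{eq:digits} by $L$, we find $\beta=\delta\sum_b\langle u'_b,\gamma_b\rangle$. By Lemma~\ref{lem:general} and \eqref{eq:integral}, $\beta=\sum_\nu c_\nu\nu$ for integers $c_\nu$ with $|c_\nu|\leq C$, at most $s/s_0$ of which are nonzero. Therefore
\[
\mu\cdot\theta=qh+\sum_{i=1}^pc_if_i\qquad\text{with }q\in\Z,
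\]
where $c_i$ is the coefficient of the facet vector $e_i$. This form cuts $\sigma$, so $q=0$ by \eqref{eq:h}. It then satisfies the conclusion of (c), a contradiction.
\end{proof}

The following statement contains Theorem~\ref{thm:main}. The point is to apply the construction to a wall of maximal length.

\begin{theorem}\label{thm:precise}
Consider a finitely determined tower which is not of Losev--Manin type, and a finite set $\cU$ of patterns. There is a constant $C$ such that, for every $\sigma$ and all large $m$, there is a linear map $\Phi\colon\Lambda_\R\to N_\R^m/N_\R$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi^{-1}(N^m/N)=\Lambda$, and $\Phi(\sigma)$ is a cone of $\cF_m$.
\item[(ii)] If $\lambda$ has a pattern in $\cU$ and $\lambda\circ\Phi$ cuts $\sigma$, then $\lambda\circ\Phi=\sum_ic_if_i$ for integers $c_i$ with $|c_i|\leq C$.
\end{itemize}
\end{theorem}

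\begin{proof}
Restrict the tower and the patterns to the subspace $V$ of Lemma~\ref{lem:connected}. By Lemma~\ref{lem:patterns}, we obtain a connected tower with finitely many wall patterns. Add them all to $\cU$, and apply Proposition~\ref{prop:cones} to a wall $W$ whose pattern has maximal length $s_0$ among the walls. It remains to show that $\Phi(\sigma)\in\cF_m$.

Let $\lambda$ be the equation of a wall. If $\lambda\circ\Phi$ cut $\sigma$, then by (c) it would be a multiple of a single $f_i$, which does not cut $\sigma$. So no wall equation cuts $\Phi(\sigma)$. Each inequality of a maximal cone containing $\Phi(x_0)$ therefore holds on all of $\Phi(\sigma)$. As $x_0$ is interior, the smallest cone containing $\Phi(x_0)$ contains $\Phi(\sigma)$. By (b) the two are equal.
\end{proof}

\section{Non-existence of uniform resolutions}\label{sec:res}

\subsection{Points in a torus}

We use the fact that the constant in Theorem~\ref{thm:precise} does not depend on $\sigma$. It allows us to find a divisor which every resolution must contain, and which subconfigurations of bounded size do not detect.

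\begin{proof}[Proof of Theorem~\ref{thm:res}]
Fix $k\geq2$ and a projective embedding of $Y_k$. The birational map $H^k/H\dashrightarrow Y_k$ is given by Laurent polynomials $(G_0:\dots:G_l)$. Let $\mathcal A\subseteq M^k$ be the set of exponents occurring in them, and put $\cU=\mathcal A-\mathcal A$. Let $C$ be the constant of Theorem~\ref{thm:precise}. Choose an integer $q\geq2$ with $q>C+1$, and take
\[
\Lambda=\Z^2,\qquad\sigma=\langle(1,0),(1,q)\rangle,\qquad f_1=(0,1),\quad f_2=(q,-1).
\]
For large $m$ we obtain $\Phi$, and we put $v=\Phi(1,1)$.

We claim that if $\lambda$ has a pattern in $\cU$ and $\lambda(v)=0$, then $\lambda\circ\Phi=0$. Otherwise $\lambda\circ\Phi$ cuts $\sigma$, since $(1,1)$ is interior. So it equals $c_1f_1+c_2f_2$ for integers $c_i$ with $|c_i|\leq C$. Then $c_1+(q-1)c_2=0$ forces $c_1=c_2=0$, which proves the claim.

Let $T$ be the quotient of $H^m/H$ whose characters are those vanishing on $\Phi(\Lambda)$. Then $\dim T=\dim X_m-2$, and $X_m$ has an open subset isomorphic to $U_\sigma\times T$. Over the generic point of $T$, the variety $Y_m$ gives a resolution of the $A_{q-1}$ surface singularity $U_\sigma$. This dominates the minimal resolution, whose fan contains the ray through $(1,1)$. Hence the toric valuation defined by $v$ is the order of vanishing along a prime divisor $E\subseteq Y_m$.

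Fix an injection $\iota$. Choose $\alpha\in\mathcal A$ such that the character $p_\iota^*\chi^\alpha$ has minimal order along $E$. The functions $p_\iota^*(G_j/\chi^\alpha)$ are regular at the generic point of $E$, and they do not all vanish there. Their restrictions to $E$ are linear combinations of those characters $p_\iota^*\chi^{\alpha'-\alpha}$, $\alpha'\in\mathcal A$, which have order zero. By the claim, these are characters of $T$. So $p_\iota|_E\colon E\to Y_k$ factors rationally through $T$.

This holds for all $\iota$. The image of $E$ in $\prod_\iota Y_k$ therefore has dimension at most $\dim T=\dim E-1$, and $Y_m\to\prod_\iota Y_k$ is not finite.
\end{proof}

\subsection{Points in projective space}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We first show that for $d=2$ the cross-ratios extend automatically. The conic through five general points gives an $S_5$-equivariant birational map from $Y_5$ to the quintic del Pezzo surface $\Mbar_{0,5}$.

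We use the following consequence of the Noether--Fano inequality \cite[\S\,7]{DI09}. Let a finite group $G$ act faithfully on a del Pezzo surface $S$, with invariant Picard rank one and no orbit of size less than $K_S^2$. Then each equivariant birational map from $S$ to a minimal $G$-surface is an isomorphism.

The group $S_5$ permutes the ten lines of $\Mbar_{0,5}$ transitively, so the invariant Picard rank is one. An orbit of size less than five would be fixed pointwise by $A_5$. This is impossible, because $A_5$ has no faithful representation of dimension two. Now contract $Y_5$ equivariantly to a minimal $S_5$-surface. The result just quoted shows that $Y_5\to\Mbar_{0,5}$ is a morphism. The cross-ratio of four points projected from the fifth is their cross-ratio on the conic, which is regular on $\Mbar_{0,5}$. Composing with the forgetful morphisms, all cross-ratios are regular on $Y_n$.

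Now let $d\geq2$ and $n=m+d+1$. Placing the first $d+1$ points at the coordinate points identifies the moduli space birationally with $H^m/H$, where $H=(\C^*)^{d+1}/\C^*$. Let $\cF_m$ be the fan cut out by the hyperplanes
\[
\langle e_i-e_j,v_a-v_b\rangle=0,\qquad 0\leq i<j\leq d,\quad1\leq a<b\leq m.
\]
Its toric variety $X_m$ is the normalized closure of $H^m/H$ in a product of projective lines, under the corresponding characters. So $(X_m)$ is a finitely determined tower, with $k=2$. It is not of Losev--Manin type, because $\binom{d+1}{2}>d$.

Each of these characters is a cross-ratio: project from the coordinate points other than the $i$-th and the $j$-th. Hence there are birational morphisms $Y_{m+d+1}\to X_m$. Suppose that $(Y_n)$ is determined by subconfigurations of $k$ points. For $m\geq k$, each of those is contained in one consisting of the first $d+1$ points and $k$ others. Then $(Y_{m+d+1})_m$ is finitely determined, contradicting Theorem~\ref{thm:res}.
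\end{proof}

\begin{remark}
We do not know whether the hypothesis on cross-ratios can be removed for $d\geq3$. It holds if $Y_n$ contains the moduli space of points in linearly general position as the complement of a simple normal crossing divisor. Indeed, for a cross-ratio $\lambda$, both $\lambda$ and $1-\lambda$ are then locally units times Laurent monomials, say with exponents $a$ and $b$. For each positive weight vector $w$ with $w\cdot a\neq0$ we have $w\cdot b=\min(0,w\cdot a)$. So $a$ cannot have entries of both signs, and $\lambda$ or $\lambda^{-1}$ is regular.
\end{remark}

\begin{remark}
Finite determinacy cannot be dropped from Theorem~\ref{thm:main}. Any tower is dominated by a smooth one. Inductively, take the common refinement of $\cF_m$ and the pullbacks of the fan already constructed for $m-1$, and resolve it $S_m$-equivariantly. Our results say that, outside the Losev--Manin case, this process needs new blow ups for infinitely many $m$.
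\end{remark}

\section{Chow quotients and explicit examples}\label{sec:chow}

Let $P\subseteq M_\R$ be a lattice polytope of dimension $d$, with normal fan $\Sigma_P$. The quotient fan $\cQ(P,m)$ is the common refinement of the images in $N_\R^m/N_\R$ of the cones of $\Sigma_P^m$ \cite{KSZ91}. Two configurations $\mathbf v$ and $\mathbf w$ lie in the relative interior of the same cone if and only if, for all $\eta_1,\dots,\eta_m\in\Sigma_P$,
\begin{equation}\label{eq:type}
\bigcap_a(\eta_a-v_a)\neq\emptyset\iff\bigcap_a(\eta_a-w_a)\neq\emptyset.
\end{equation}
See \cite[\S\,3.3]{DRS22}.

\begin{proposition}\label{prop:chow}
The varieties $X_{\cQ(P,m)}$ form a finitely determined tower. It is of Losev--Manin type if and only if $P$ is a parallelotope.
\end{proposition}

\begin{proof}
Since $\Sigma_P$ is complete, condition \eqref{eq:type} passes to subconfigurations. This gives the forgetful morphisms, as in \cite[\S\,3.4]{DRS22}. By Helly's theorem, for $m\geq d+1$ the condition holds as soon as it holds for all subconfigurations of $d+1$ points. So $\cQ(P,m)$ is the common refinement of the pullbacks of $\cQ(P,d+1)$. The morphism \eqref{eq:finite} with $k=d+1$ is then affine and proper, hence finite.

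If $P$ is a parallelotope, then $\cQ(P,m)$ is linearly isomorphic to the product of $d$ copies of the permutohedral fan $\cQ(\Delta_1,m)$. The coordinates $x^i$ are the edge directions of $P$.

Conversely, let $u\in M$ be the direction of an edge of $P$, with normal cone $\eta$. The image of $\eta\times\eta$ in $N_\R^2/N_\R\cong N_\R$ is $\eta-\eta=u^\perp$. So $u^\perp$ is a union of cones of $\cQ(P,2)$. If the tower is of Losev--Manin type, then $P$ has only $d$ edge directions. Each vertex then has exactly one edge in each direction, so $\Sigma_P$ is a fan of orthants and $P$ is a parallelotope.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chow}]
Proposition~\ref{prop:chow} and Theorem~\ref{thm:main} give the equivalence of (i), (ii) and (iii).

The morphisms $X_{\mathcal R(P,m)}\to X_{\cQ(P,m)}$ are equidimensional \cite[\S\,3.5]{DRS22}. So (iv) implies (i) by Corollary~\ref{cor:gap}. For $P=\Delta_1$, the lattice isomorphism $[v_1,\dots,v_{m+1}]\mapsto(v_a-v_{m+1})_{a\leq m}$ identifies $\cQ(P,m+1)$ with $\mathcal R(P,m)$ over $\cQ(P,m)$ \cite[\S\,4]{DRS22}. For a parallelotope all these fans are, in suitable real coordinates, $d$-fold products of those of $\Delta_1$. So the same map works, and (i) implies (iv).

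Finally, for a parallelotope $\cQ(P,2)=\Sigma_P$. This fan is smooth only if $X_P\cong(\PP^1)^d$, and in that case $X_{\cQ(P,m)}\cong(\LM_{m+2})^d$.
\end{proof}

\begin{example}
For $P=\Delta_2$ the rigid configurations of Proposition~\ref{prop:rigid} can be written down. The edge directions are the forms $x$, $y$ and $x-y$. A deformation of the grid $\{0,\dots,l\}^2$, $l\geq1$, has the form $(x,y)\mapsto(F(x),G(y))$, where $F(x)-G(y)$ depends only on $x-y$. Thus all the increments $F(x+1)-F(x)$ and $G(y+1)-G(y)$ are equal, and the grid is rigid. For $m=(l+1)^2$, its relabelings give $m!$ boundary divisors of $X_{\cQ(\Delta_2,m)}$. For the unit square there are only $2^{m+1}-4$ boundary divisors in all.
\end{example}

\begin{example}
Theorem~\ref{thm:main} has content already for $d=1$. Refine the fan of $\LM_{m+2}$ by the hyperplanes $v_a+v_c=2v_b$. This gives a finitely determined tower with $X_2=\PP^1$, in which $X_3$ is the blow up of $\LM_5$ at its six torus fixed points. Both are smooth. Yet every toric singularity occurs on $X_m$ for large $m$, and no finitely determined sequence of projective resolutions exists.
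\end{example}

\end{document}
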